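\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\U}{\mathcal{U}}

\title{Communication and Multi-Pass Streaming Complexity of LCS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every fixed alphabet size $\sigma$, the communication complexity of deciding whether two strings have a common subsequence of length $L$. Up to polylogarithmic factors, it is $L$ for $\sigma\in\{2,3\}$, it is $L^{4/3}$ for $\sigma=4$, and it is $L^{2-1/\lfloor(\sigma-1)/2\rfloor}$ for $\sigma\ge5$. For alphabets of at least logarithmic size it is $\sigma L^2$. The lower bounds hold for randomized protocols with any number of rounds.

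In the streaming model, Bringmann and Chaudhury showed that one pass requires $\Omega(L^{\sigma-1})$ bits. We show that a second pass removes the alphabet size from the exponent: $t\ge2$ passes suffice with space $\tOh(L^2/t+L)$. By our lower bounds, the exponent $2$ is the best that holds for all fixed alphabets.
\end{abstract}

\section{Introduction}

\subsection{Communicating LCS}

The Longest Common Subsequence problem (LCS) asks for the largest length $\LCS(x,y)$ of a string that can be obtained both from $x$ and from $y$ by deleting symbols. It is a standard measure of similarity for texts and biological sequences. When the strings are too large to be kept in one place, one wants to test whether $\LCS(x,y)\ge L$ with resources that depend on the threshold $L$ rather than on the length $n$ of the strings. We consider two settings.
\begin{itemize}
\item \emph{LCS Communication:} Alice holds $x$, Bob holds $y$, and both know $L$. They exchange messages, in any number of rounds, until they can decide whether $\LCS(x,y)\ge L$. The cost is the total number of bits. A randomized protocol may use public coins and may err with probability $1/3$.
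\item \emph{Multi-Pass LCS Streaming:} An algorithm makes $t$ passes, each reading first $x$ and then $y$ from left to right, and must make the same decision. The cost is its memory in bits.
\end{itemize}
Over large alphabets, Sun and Woodruff~\cite{SW07} showed that $\Omega(n)$ bits of communication are needed already for constant $L$. Over an alphabet $\Sigma$ of fixed size $\sigma$, Bringmann and Chaudhury~\cite{BC18} settled the case of a single message or a single pass: $\Oh(L^{\sigma-1}\log L)$ bits suffice and $\Omega(L^{\sigma-1})$ are necessary.

Their lower bound does not survive interaction, since in their hard instances Bob's whole input has length at most $L$. To our knowledge, the best lower bound for interactive protocols over a fixed alphabet was $\Omega(L)$, which holds already for subsequence containment~\cite{DR22}. On the other side, the players can simulate a classic dynamic program~\cite{Hir77,AG87} with $\tOh(L^2)$ bits.\footnote{The notation $\tOh$ hides factors polylogarithmic in $\sigma$, $L$ and $n$.}

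Our main result closes this gap for every alphabet size. From four symbols on, neither of the two bounds is the truth. Let
\[
e(\sigma)=\begin{cases}
1 & \text{if } \sigma\in\{2,3\},\\
4/3 & \text{if } \sigma=4,\\
2-1/\lfloor(\sigma-1)/2\rfloor & \text{if } \sigma\ge5.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Fix $\sigma\ge2$, and let $L\ge2$ and $n\ge 2L$. On strings of length at most $n$ over an alphabet of size $\sigma$, every randomized protocol for LCS communication needs $\Omega(\min\{n,L^{e(\sigma)}\})$ bits. There is a protocol that never errs and uses $\Oh(\min\{n,L^{e(\sigma)}\log^3L\})$ bits in expectation. For odd $\sigma$ and for $\sigma=2$, there is a deterministic protocol with $\Oh(L^{e(\sigma)}\log L)$ bits.
\end{theorem}

For DNA strings, the complexity thus falls from $L^3$ with one message to $L^{4/3}$ with interaction. The first exponents are as follows.
\begin{center}
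\begin{tabular}{l|ccccccccc}
alphabet size $\sigma$ & 2&3&4&5&6&7&8&9&10\\ \hline
one message~\cite{BC18} & 1&2&3&4&5&6&7&8&9\\
interactive (Theorem~\ref{thm:main}) & 1&1&4/3&3/2&3/2&5/3&5/3&7/4&7/4
\end{tabular}
\end{center}

Our starting point is that in a nontrivial instance every symbol is rare in $x$ or rare in $y$. Each string therefore consists of a \emph{skeleton} of $\Oh(L)$ rare symbols, which can be sent in full, and of the \emph{gaps} between them, which can only be matched with the skeleton of the other string. The proof has three parts.
\begin{itemize}
\item One player sends coarse sketches of the gaps, so that the other can run the dynamic program across a whole stripe of the table. Balancing the sketches against the number of stripes gives the upper bound for odd $\sigma$. See Theorem~\ref{thm:onesided}.
\item For even $\sigma$ we must save one more symbol. If the gaps rarely run through their whole alphabet, their sketches are smaller. If they do so often, random lines of the table have short descriptions. We combine the two effects in Theorem~\ref{thm:balanced}.
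\item For the lower bounds, we store lookup tables in the gaps of each string and let the skeleton of the other string query them. This embeds Set Disjointness on a universe of size $\Omega(L^{e(\sigma)})$. See Theorems~\ref{thm:lowerodd} and~\ref{thm:lowerfour}.
\end{itemize}
The exponents tend to $2$, and they reach it once the alphabet has logarithmic size.

\begin{theorem}\label{thm:large}
For all $\sigma,L\ge2$, LCS communication has a deterministic protocol with $\Oh(\sigma L^2\log(\sigma L))$ bits. If $L$ is sufficiently large and $\sigma\ge2\log_2L+1$, then every randomized protocol for strings of unrestricted length needs $\Omega(\sigma L^2/\log^3L)$ bits. The constants are absolute.
\end{theorem}

These lower bounds carry over to the model of~\cite{GRS20}, in which the two strings are preprocessed separately. Alice and Bob can simulate a query algorithm by sending the memory cells that it reads. Hence, even after unlimited preprocessing, a query must read $\Omega(L^{e(\sigma)})$ bits, or $\Omega(\sigma L^2/\log^3L)$ bits over large alphabets. No complexity hypothesis is needed for this.

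\subsection{Streaming LCS: Quadratic space with a second pass}

The one-pass bound $L^{\sigma-1}$ is prohibitive for all but the smallest alphabets. Our last result shows that this dependence on $\sigma$ is specific to a single pass.

\begin{theorem}\label{thm:stream}
For all $\sigma$ and all $2\le t\le L$, LCS streaming has a deterministic $t$-pass algorithm with $\Oh(\sigma^2L^2\log(\sigma L)/t+L\log n)$ bits of memory, where the constant is absolute. For fixed $\sigma$ and $n\ge2L$, every randomized $t$-pass algorithm needs $\Omega(\min\{n,L^{e(\sigma)}\}/t)$ bits.
\end{theorem}

Since $e(\sigma)\to2$, no bound of the form $\tOh(L^{2-\varepsilon}/t)$ holds for all fixed alphabets. For an individual alphabet size, we do not determine the exponent achievable with a constant number $t\ge2$ of passes. It lies between $e(\sigma)$ and $2$; the protocols of Theorem~\ref{thm:main} use polynomially many rounds. We also leave open whether the protocol for even $\sigma$ can be derandomized.

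\subsection{Further Related Work}

Streaming LCS was first studied in~\cite{LVZ06,SW07}. Li and Zheng~\cite{LZ21} proved lower bounds for small alphabets that hold even with random access to one string, including $\Omega(\min\{L,\sigma\}/t)$ for randomized algorithms. The number of possible sets of subsequences of length at most $L$ is the index of Simon's congruence, which was estimated in~\cite{KKS15}. For sketches in the opposite regime of very similar strings, see~\cite{BZ16}. The time complexity of LCS is well understood under the Strong Exponential Time Hypothesis~\cite{ABW15,BK15}, also as a function of $L$ and $\sigma$~\cite{BK18}.

We use two results of~\cite{BC18} as building blocks: their sketch (Fact~\ref{fact:sketch}) and their encoding of a bit vector as a string (Fact~\ref{fact:table}). Evaluating the LCS table block by block goes back to Masek and Paterson~\cite{MP80}, and the factorization into arches is due to H\'ebrard~\cite{Heb91}. The protocol of Theorem~\ref{thm:large} is a distributed form of the dominant match method~\cite{Hir77,AG87}. The streaming algorithm uses the compact representation of all-substrings LCS~\cite{ACS08,Tis07}.

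\subsection{Notation}

Let $[k]=\{1,\dots,k\}$. We write $x[p]$ for the $p$-th symbol of $x$, and $z\preceq x$ if $z$ is a subsequence of $x$. A \emph{position} of $x$ is a number $p\in\{0,\dots,|x|\}$, viewed as the place just after $x[p]$. We write $x(p,p']$ for $x[p+1]\cdots x[p']$, and $P(p,q)=\LCS(x(0,p],y(0,q])$. We picture $p$ as the horizontal and $q$ as the vertical coordinate, with $(0,0)$ at the top left.

All our arguments use a partition $\Sigma=A\sqcup B$. The \emph{skeleton symbols} of $x$ are its occurrences of symbols from $A$, and those of $y$ are its occurrences of symbols from $B$. For a substring $X$ of $x$ or of $y$, let $\|X\|$ be the number of its skeleton symbols. They form the \emph{skeleton} of $X$ and split $X$ into $\|X\|+1$ possibly empty \emph{gaps}. For substrings $X$ of $x$ and $Y$ of $y$, define the \emph{deficit}
\[
\df(X,Y)=\|X\|+\|Y\|-\LCS(X,Y),\qquad E(p,q)=\df(x(0,p],y(0,q]).
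\]
Each matched pair of symbols contains exactly one skeleton symbol. So the deficit is the least number of skeleton symbols that a common subsequence leaves unmatched. Splitting a common subsequence shows, for $p'\le p$, that
\begin{equation}\label{eq:split}
E(p,q)=\min_{q'\le q}\ \big(E(p',q')+\df(x(p',p],y(q',q])\big).
\end{equation}
The same holds with the roles of the strings exchanged. Unless stated otherwise, constants in asymptotic notation may depend on $\sigma$.

\section{Protocols for LCS}\label{sec:protocols}

In this section we prove the upper bounds of Theorem~\ref{thm:main}. The bound $\Oh(n)$ is obtained by sending $x$.

Let $A$ be the set of symbols that occur fewer than $L$ times in $x$, and let $B=\Sigma\setminus A$. Alice announces $A$. If a symbol of $B$ occurs at least $L$ times in $y$, the answer is yes. Otherwise $\|x\|+\|y\|\le N:=\sigma L$, and the players exchange their skeletons. If $A$ or $B$ is empty, one player now knows both strings. So assume that $A$ and $B$ are nonempty, as are $x$ and $y$. All values of $P$ and $E$ lie between $0$ and $N$.

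Consider the vertical line at a position $p$. The difference $E(p,q)-E(p,q-1)$ is $0$ or $1$ if $y[q]$ is a skeleton symbol, and it is $0$ or $-1$ otherwise. We call $q$ a \emph{rise} if the difference is $1$ and a \emph{drop} if it is $-1$. Horizontal lines are treated symmetrically. The \emph{weight} of a segment of a line is one plus its number of rises and drops. Rises occur at skeleton symbols and drops increase $P$, so every segment has weight at most $2N+1$.

\subsection{Publishing a block}

Call two strings \emph{$r$-equivalent} if they have the same subsequences of length at most $r$.

\begin{fact}[{\cite[Section 2]{BC18}}]\label{fact:sketch}
For every $r\ge1$, one can assign to every string $G$ an $r$-equivalent subsequence $C_r(G)$ with the following properties.
\begin{enumerate}
\item If $G'$ is a prefix of $G$, then $C_r(G')$ is a prefix of $C_r(G)$.
\item Every run of equal symbols in $C_r(G)$ has length at most $r$, and every substring of $C_r(G)$ that uses at most $d\ge1$ distinct symbols has $\Oh(r^{d-1})$ runs.
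\end{enumerate}
\end{fact}

The first property holds because $C_r(G)$ is produced by scanning $G$ and irrevocably keeping or discarding each symbol.

A player \emph{publishes} a substring at \emph{resolution} $r\le N$ by sending, for each of its gaps $G$, the run-length encodings of $C_r(G)$ and of $C_r(G^{\mathrm{rev}})$, where $G^{\mathrm{rev}}$ is the reverse of $G$. The \emph{index} of a prefix $G'$ of $G$ is $|C_r(G')|$, and the index of a suffix is defined in the same way from $G^{\mathrm{rev}}$. An index has $\Oh(\log N)$ bits. From it, the other player recovers a string that is $r$-equivalent to the prefix or suffix.

To bound the cost, we factor each gap of $y$ from left to right by repeatedly removing the shortest prefix that contains all symbols of $A$, as long as there is one. The removed factors are the \emph{arches} of $y$, and the positions at which they end are its \emph{arch ends}. A substring contains the arch end $q$ if it contains $y[q]$. The arches of $x$ are defined with $B$ in place of $A$.

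The next two lemmas also hold with the players exchanged.

\begin{lemma}\label{lem:publish}
Let $a=|A|$. Publishing a substring $Y$ of $y$ at resolution $r$ takes $\Oh((\|Y\|+1)r^{a-1}\log N)$ bits. If $a\ge2$ and $Y$ contains $c$ arch ends, it takes $\Oh((\|Y\|+c+1)r^{a-2}\log N)$ bits.
\end{lemma}

\begin{proof}
The first bound is immediate from Fact~\ref{fact:sketch}. For the second, remove from $Y$ the skeleton symbols and the last symbol of each arch. This leaves $\|Y\|+c+1$ pieces, each of which misses a symbol of $A$. The part of a sketch that comes from one piece is a substring of that sketch, so it has $\Oh(r^{a-2})$ runs. Each removed symbol adds at most one run to a sketch.
\end{proof}

Substrings $X=x(p_0,p_1]$ and $Y=y(q_0,q_1]$ define the \emph{cell} $[p_0,p_1]\times[q_0,q_1]$. A horizontal side of a cell is \emph{known} if Alice knows all values of $P$ on it. A vertical side is known if Bob does. We assume that both players know the skeletons of $X$ and $Y$.

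\begin{lemma}\label{lem:cell}
Suppose that $Y$ has been published at a resolution $r\ge\|X\|$, and that the top and left sides of the cell are known. Then the bottom and right sides can be made known with $\Oh(W\log N)$ bits, where $W$ is the total weight of the left and right sides.
\end{lemma}

\begin{proof}
For a point $(p,q)$ of the cell, $P(p,q)$ is the maximum of
\begin{equation}\label{eq:entry}
P(p',q')+\LCS(x(p',p],y(q',q])
\end{equation}
over all \emph{entry points} $(p',q')$ on the top or left side with $p'\le p$ and $q'\le q$. On the left side, a point $(p_0,q')$ with $q'>q_0$ is not needed if $P(p_0,q')=P(p_0,q'-1)$. So we keep only those where $q'$ is a drop or the start of a gap of $Y$.

Bob sends $P(p_0,q_0)$ and then lists the rises and drops of the left side in order. He names a rise by the number of its skeleton symbol. He names a drop by the number of its gap and the index of the suffix of that gap which follows it. Alice now knows $P$ at all entry points that we kept.

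A gap of $Y$ can only be matched with skeleton symbols of $X$, of which there are at most $r$. Hence \eqref{eq:entry} does not change if a part of a gap is replaced by an $r$-equivalent string. If $q$ is the start or the end of a gap, then $y(q',q]$ consists of skeleton symbols, whole gaps, and at most one suffix of a gap, whose index Alice knows. So she can compute $P(p,q)$ for all such $q$ and all $p\in[p_0,p_1]$. This gives her the bottom side. It also gives her the rises of the right side and the number of its drops in each gap. She sends $P(p_1,q_0)$, these rises, and the gap of each drop.

It remains to locate the drops of the right side. Consider a gap $y(q_s,q_e]$ and a value $v$ with $P(p_1,q_s)<v\le P(p_1,q_e)$; there is one such pair for each drop. Bob needs the least $q$ with $P(p_1,q)\ge v$. For $q\in[q_s,q_e]$, write $P(p_1,q)=\max\{F(q),F'(q)\}$, where $F$ uses the entry points with $q'\le q_s$ and $F'$ uses the others. Bob can evaluate $F'$ alone, since it depends on $X$ only through its skeleton. The value $F(q)$ is a nondecreasing function of the index of the prefix $y(q_s,q]$, and Alice knows this function. She sends the least index at which it reaches $v$, or reports that there is none. Bob can then find the drop.
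\end{proof}

\begin{theorem}\label{thm:onesided}
Let $a=\min\{|A|,|B|\}$. The players can compute $\LCS(x,y)$ deterministically with $\Oh(N^{2-1/a}\log N)$ bits.
\end{theorem}

\begin{proof}
By symmetry assume that $|A|=a$, and let $h=\lceil N^{1/a}\rceil$. Bob publishes $y$ at resolution $h$, using $\Oh(Nh^{a-1}\log N)$ bits. Cut $x$ after every $h$-th skeleton symbol. Together with $y$, the pieces define $\Oh(N/h)$ cells. As $P$ vanishes on the top and left boundary of the table, Lemma~\ref{lem:cell} applies to these cells from left to right, at cost $\Oh(N\log N)$ each.
\end{proof}

This proves the upper bounds of Theorem~\ref{thm:main} unless $|A|=|B|\ge2$. Indeed, in all other cases $a=1$ or $a\le\lfloor(\sigma-1)/2\rfloor$.

\subsection{The balanced case}

\begin{theorem}\label{thm:balanced}
Let $|A|=|B|=b\ge2$. The players can compute $\LCS(x,y)$ without error, using in expectation $\Oh(N^{4/3}\log^3N)$ bits if $b=2$ and $\Oh(N^{2-1/(b-1)}\log^3N)$ bits if $b\ge3$.
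\end{theorem}

We want to use the second bound of Lemma~\ref{lem:publish}, which calls for blocks with few arches. This may require many cuts, so the lines along which we cut must have small weight. We first bound their rises.

\begin{claim}\label{cla:rises}
The vertical lines at all arch ends of $x$ have at most $N^2$ rises in total. The same holds for the horizontal lines at the arch ends of $y$.
\end{claim}

\begin{proof}
Let $x(p',p]$ be an arch, and let $q$ be a rise on the line at $p$. Then $P(p,q-1)=P(p,q)$, and $y[q]\in B$ occurs in the arch. Thus $P(p,q-1)\ge P(p',q-1)+1$. The function $P(\cdot,q-1)$ is nondecreasing and at most $N$, and arches are disjoint. So each of the at most $N$ skeleton symbols of $y$ is a rise for at most $N$ arch ends.
\end{proof}

To bound the drops, we divide each string into zones. Let $g$ be a power of two with $h:=g^2\le N$, to be chosen later. A substring is \emph{$k$-dense} if it contains $N$ complete arches and at most $N/k$ skeleton symbols. For $k=2,4,\dots,g$, let $p_k$ be the least position at which a $k$-dense substring of $x$ ends, or $|x|$ if there is none. Put $p_1=0$ and $p_{2g}=|x|$, so that $p_1\le p_2\le p_4\le\dots\le p_{2g}$. For $k=1,2,4,\dots,g$, \emph{zone $k$} of $x$ is $x(p_k,p_{2k}]$. We discard empty zones. The zones of $y$ are defined in the same way and satisfy the symmetric version of the following claim.

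\begin{claim}\label{cla:zones}
Consider zone $k$ of $x$.
\begin{enumerate}
\item On every horizontal line, the number of drops within the zone exceeds the number of rises within the zone by at most $N/k$.
\item If $k<g$, the zone contains at most $2kN$ arch ends.
\end{enumerate}
\end{claim}

\begin{proof}
(1) We must show that $E(p_k,q)-E(p_{2k},q)\le N/k$ for every $q$. This is clear for $k=1$. For $k\ge2$ we have $p_k<|x|$, so there is a $k$-dense substring $x(p',p_k]$. By \eqref{eq:split}, some $q'\le q$ satisfies $E(p',q')\le E(p_{2k},q)$. Since $x(p',p_k]$ contains $N$ arches, the skeleton of $y(q',q]$ is a subsequence of it. Hence $\df(x(p',p_k],y(q',q])\le N/k$, and \eqref{eq:split} gives $E(p_k,q)\le E(p',q')+N/k$.

(2) Divide the arches that end before $p_{2k}$ into consecutive groups of $N$. The substring spanned by a complete group is not $2k$-dense, so it has more than $N/(2k)$ skeleton symbols. These substrings are disjoint, so there are fewer than $2k$ complete groups. Thus fewer than $2kN$ arches end before $p_{2k}$.
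\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Each player \emph{marks} every $h$-th arch end of their string, starting at a uniformly random offset in $[h]$. By Claim~\ref{cla:rises}, the lines at marked positions have at most $2N^2/h$ rises in expectation.

The zones divide the table into $\Oh(\log^2N)$ rectangles, which the players process row by row. Consider the rectangle of zone $k$ of $x$ and zone $\kappa$ of $y$, whose top and left sides are known. Since $|A|=|B|$, we may assume by symmetry that $\kappa\le k$. Put $s=h/\kappa$, so that $g\le s\le h$.

\medskip\noindent\emph{Cutting.}
Each of the two zones is cut as follows. We place \emph{regular cuts} at both ends and after every $h$-th skeleton symbol. We also divide the zone into $\Oh(N/s)$ consecutive pieces with at most $s$ skeleton symbols each, and place \emph{marked cuts} at the first and the last marked position of each piece, if it has any. The substrings between consecutive cuts are the \emph{blocks}. There are $\Oh(N/s)$ blocks, each with at most $h$ skeleton symbols. The players announce the number of skeleton symbols in each block.

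A block is \emph{long} if it has more than $s$ skeleton symbols, and \emph{short} otherwise. A marked position that is not a cut lies between two cuts of the same piece, hence inside a short block. So a long block has no marked position in its interior, and it contains at most $h$ arch ends.

\medskip\noindent\emph{Publishing.}
Both players publish each of their long blocks $Z$ at resolution $\|Z\|$. Bob also publishes each of his short blocks at resolution $s$. We show that this takes $\Oh(\Pi\log N)$ bits, where
\[
\Pi=Ng\quad\text{if }b=2,\qquad\qquad \Pi=Nh^{b-2}\quad\text{if }b\ge3.
\]
We omit the factor $\log N$. By Lemma~\ref{lem:publish}, a long block $Z$ costs $\Oh(h\|Z\|^{b-2})$. For $b=2$, these costs sum to $\Oh(hN/s)=\Oh(Ng)$. For $b\ge3$, we have $h\|Z\|^{b-2}\le h^{b-2}\|Z\|$, so they sum to $\Oh(Nh^{b-2})$.

Bob's short blocks cost $\Oh(\kappa Ns^{b-2})$ in total. For $\kappa<g$, this follows from Claim~\ref{cla:zones}(2) and the second bound of Lemma~\ref{lem:publish}. For $\kappa=g$ we have $s=\kappa$, and it follows from the first bound. Finally, $\kappa Ns^{b-2}=Nhs^{b-3}\le\Pi$.

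\medskip\noindent\emph{Crossing the cells.}
Consider the cell of a block $X$ of $x$ and a block $Y$ of $y$. If $\|X\|\le\max\{s,\|Y\|\}$, then $Y$ has been published at resolution at least $\|X\|$. Otherwise $X$ is long and has been published at resolution $\|X\|>\|Y\|$. In both cases Lemma~\ref{lem:cell} or its symmetric version applies, so the players can process the cells row by row.

It remains to bound the total weight of the sides of these cells. There are $\Oh(N^2/s^2)=\Oh(N^2/h)$ cells, and each side belongs to at most two of them. The $\Oh(N/h)$ regular cuts have $\Oh(N)$ rises and drops each. The marked cuts have $\Oh(N^2/h)$ rises in expectation. By Claim~\ref{cla:zones}(1) and $\kappa\le k$, each marked cut has at most $N/\kappa$ more drops than rises inside the rectangle. Over all marked cuts, this excess is $\Oh((N/s)(N/\kappa))=\Oh(N^2/h)$. The expected total weight is therefore $\Oh(N^2/h)$.

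\medskip
Summing over all rectangles, the expected cost is $\Oh((\Pi+N^2/h)\log^3N)$. We choose $g=\Theta(N^{1/3})$ if $b=2$, and $g=\Theta(N^{1/(2b-2)})$ if $b\ge3$.
\end{proof}

For $\sigma=2b$, the exponent in Theorem~\ref{thm:balanced} is $e(\sigma)$. This completes the upper bounds of Theorem~\ref{thm:main}.

\section{Optimality of the Protocols}\label{sec:lower}

We reduce from \emph{Set Disjointness}, in which Alice holds $S_A\subseteq\U$, Bob holds $S_B\subseteq\U$, and they must decide whether the sets intersect.

\begin{fact}[\cite{KS92,Raz92}]\label{fact:disj}
The randomized communication complexity of Set Disjointness is $\Omega(|\U|)$.
\end{fact}

A \emph{reduction with threshold $L_0$} maps $S_A$ to a string $x$ and $S_B$ to a string $y$, such that $\LCS(x,y)\ge L_0$ if and only if the sets intersect. In this section, the partition $\Sigma=A\sqcup B$ is fixed by the construction.

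\subsection{Five or more symbols}

\begin{fact}[{\cite[Section 3]{BC18}}]\label{fact:table}
Let $b,u\ge2$ and $K=u^{b-1}$. Over the alphabet $\{0,\dots,b-1\}$ there are \emph{patterns} $\pi_1,\dots,\pi_K$ of length at most $bu$, each containing exactly one $0$, and for every $z\in\{0,1\}^K$ a \emph{table} $T(z)$ of length at most $2K$, such that $\pi_i\preceq T(z)$ if and only if $z[i]=1$.
\end{fact}

In the notation of~\cite{BC18}, these are the strings $\mathrm{pat}(\cdot,0)$ and $x(z)$. We call $z[i]$ the $i$-th \emph{entry} of the table.

\begin{theorem}\label{thm:lowerodd}
Let $b,u\ge2$ and $K=u^{b-1}\ge7$. There is a reduction from Set Disjointness on $\Omega(uK^2)$ elements to strings of length $\Oh(uK^2)$ over $2b+1$ symbols, with threshold $\Oh(buK)$. The constants are absolute.
\end{theorem}

The idea is to view a common subsequence as a walk along the skeleton of $x$. The walk may start anywhere and lasts $M$ rounds. It can always average $w-1$ steps per round, and it gets ahead of this pace only by passing through a common element of the two sets.

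\begin{proof}
Let $A=\{0,\dots,b-1\}\cup\{\#\}$, and let $B$ consist of $b$ further symbols. Let $\pi_1,\dots,\pi_K$ be the patterns over $A\setminus\{\#\}$, and let $\rho_1,\dots,\rho_K$ be their copies over $B$. Put
\[
w=2u,\qquad R=w(K-1),\qquad M=2\lfloor(K-1)/6\rfloor .
\]
The universe is
\[
\U=\{(r,j)\ :\ j\in[M],\ \ Mw\le r\le R-Mw,\ \ r\equiv j \ (\mathrm{mod}\ 2),\ \ w\nmid r\}.
\]
The range of $r$ contains at least $(K-1)/3$ full periods of length $w$, so $|\U|\ge M(u-1)(K-1)/3=\Omega(uK^2)$. For $0\le r\le R$ and $j\in[M]$, we say that Alice \emph{blocks} $(r,j)$ if $r\equiv j \pmod 2$ and $(r,j)\notin S_A$. Blocking by Bob is defined with $S_B$.

For $r\in[R]$, define the $r$-th \emph{step} as
\[
s_r=\begin{cases}
\# & \text{if $r$ is odd},\\
\#\,\pi_{r/w} & \text{if } w\mid r,\\
\#\,0 & \text{otherwise.}
\end{cases}
\]
Even steps contain exactly one $0$, and odd steps contain none. Let $U$ be $s_1\cdots s_R$ with all zeros deleted. The strings are
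\begin{align*}
x&=X_0\,s_1\,X_1\,s_2\,X_2\cdots s_R\,X_R,\\
y&=U\,\rho_1\,Y_1\,\rho_2\,Y_2\cdots\rho_M\,Y_M\,U,\qquad\text{where } Y_j=\#\,T_{j,1}\,\#\,T_{j,2}\cdots\#\,T_{j,w}.
\end{align*}
Here $X_r$ is a table over $B$, whose $j$-th entry is $0$ if and only if Alice blocks $(r,j)$. The $T_{j,i}$ are tables over $A\setminus\{\#\}$. For each $0\le r\le R-w$ there is a unique $i\in[w]$ with $w\mid r+i$, and Bob sets entry $(r+i)/w$ of $T_{j,i}$ to $0$ if he blocks $(r,j)$. Different values of $r$ address different entries. All other entries are $1$. In particular, entry $K$ is always $1$, so every $T_{j,i}$ contains the symbol $0$.

Both $s_{r+1}\cdots s_{r+w}$ and $Y_j$ contain exactly $w$ symbols $\#$, so an embedding of the former into the latter must match them in order. Exactly one of these steps contains a pattern. Therefore, for $0\le r\le R-w$,
\begin{equation}\label{eq:block}
\begin{aligned}
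\rho_j\preceq X_r&\iff\text{Alice does not block }(r,j),\\
s_{r+1}\cdots s_{r+w}\preceq Y_j&\iff\text{Bob does not block }(r,j).
\end{aligned}
\end{equation}

The skeletons $s_1\cdots s_R$ and $\rho_1\cdots\rho_M$ do not depend on the sets and have length $\Oh(buK)$. Since $b\le K$, both strings have length $\Oh(uK^2)$. Let $D=(R-M(w-1))/2$. We show that $\df(x,y)<D$ if and only if the sets intersect. This proves the theorem with $L_0=\|x\|+\|y\|-D+1$.

\medskip\noindent\emph{Intersecting sets.}
Let $(r^*,j^*)\in S_A\cap S_B$. Define $r_1,\dots,r_{M+1}$ by $r_{j^*}=r^*$ and
\[
r_{j+1}-r_j=\begin{cases} w&\text{if } j\in\{j^*-1,j^*\},\\ w-1&\text{otherwise.}\end{cases}
\]
By the definition of $\U$, we have $0\le r_j\le R-w$ for all $j\le M$. Since $w$ is even, $r_j\not\equiv j\pmod2$ for all $j\ne j^*$. So no pair $(r_j,j)$ is blocked by either player. By \eqref{eq:block}, for every $j\in[M]$ we can match $\rho_j$ into $X_{r_j}$ and the steps $s_{r_j+1},\dots,s_{r_{j+1}}$ into $Y_j$. We match the earlier and the later steps, without their zeros, into the two copies of $U$. This leaves
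\[
\lfloor r_1/2\rfloor+R/2-\lfloor r_{M+1}/2\rfloor
\]
skeleton symbols unmatched. As $M$ is even, $r_{M+1}$ is even. If $j^*>1$, then $r_1$ is even and $r_{M+1}-r_1=M(w-1)+2$. If $j^*=1$, then $r_1$ is odd and $r_{M+1}-r_1=M(w-1)+1$. In both cases the count is $D-1$.

\medskip\noindent\emph{Disjoint sets.}
The \emph{key} of an odd step is its $\#$, and the key of an even step is its $0$. Let $\pos(p)$ be the number of keys in $x(0,p]$. This prefix contains exactly $\lfloor\pos(p)/2\rfloor$ zeros.

\begin{claim}\label{cla:round}
Let $p\le p'$, $r=\pos(p)$, $r'=\pos(p')$, and $d=\df(x(p,p'],\rho_jY_j)$. Then $r'\le r+w+d$. If $d=0$ and $r\equiv j\pmod 2$, then $r'<r+w$.
\end{claim}

\begin{proof}
We may assume that $r'>r$. At most $w$ symbols $\#$ can be matched. If $p$ lies before the $\#$ of $s_{r+1}$, then $x(p,p']$ contains at least $r'-r$ of them, so $d\ge r'-r-w$.

Otherwise $p$ lies between the $\#$ and the $0$ of $s_{r+1}$, and $x(p,p']$ contains at least $r'-r-1$ symbols $\#$. This $0$ precedes all symbols of $B$ in $x(p,p']$, whereas in $\rho_jY_j$ every $0$ follows $\rho_j$. So this $0$ or all of $\rho_j$ is unmatched. Hence $d\ge1$, and again $d\ge r'-r-w$.

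Now suppose that $d=0$, $r\equiv j\pmod 2$ and $r'=r+w$. Then $p$ lies before the $\#$ of $s_{r+1}$. This symbol is matched into $Y_j$, and all of $\rho_j$ is matched before it, hence into $X_r$. So Alice does not block $(r,j)$, which means that $(r,j)\in S_A$. In particular $w\nmid r$, so $s_{r+w}$ ends with its key. Thus $x(p,p']$ contains all of $s_{r+1},\dots,s_{r+w}$, and these steps are matched into $Y_j$. By \eqref{eq:block} we get $(r,j)\in S_B$, a contradiction.
\end{proof}

Let $q_j$ be the position of $y$ just before $\rho_j$, and let $q_{M+1}$ be the position just before the last $U$. We show by induction on $j$ that, for all $p$,
\begin{equation}\label{eq:invariant}
\pos(p)-2E(p,q_j)\le\varphi_j:=1+(j-1)(w-1).
\end{equation}
For $j=1$ this holds because $U$ contains no $0$. For the inductive step, fix $p'$. By \eqref{eq:split}, there is $p\le p'$ with $E(p',q_{j+1})=E(p,q_j)+d$, in the notation of Claim~\ref{cla:round}. Then
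\[
r'-2E(p',q_{j+1})=\big(r-2E(p,q_j)\big)+(r'-r-2d)\le\varphi_j+w-d .
\]
The left side can equal $\varphi_j+w$ only if $d=0$, $r'=r+w$, and $r\equiv\varphi_j\equiv j\pmod2$. Claim~\ref{cla:round} excludes this, so the left side is at most $\varphi_{j+1}$.

Finally, no $0$ is matched into the last $U$. By \eqref{eq:split} and \eqref{eq:invariant}, for some $p$ we have
\[
\df(x,y)\ge E(p,q_{M+1})+R/2-\lfloor\pos(p)/2\rfloor\ge R/2-\lfloor\varphi_{M+1}/2\rfloor=D.\qedhere
\]
\end{proof}

\subsection{Four symbols}

With four symbols we use a different construction. It simulates a directed grid in which Alice controls the vertical edges and Bob controls the horizontal ones.

For $V\subseteq[k]$ with indicator vector $v$, let $\enc(V)=1\,0^{v[1]}\,1\,0^{v[2]}\cdots1\,0^{v[k]}$. All these strings have exactly $k$ ones, so
\begin{equation}\label{eq:enc}
\enc(V)\preceq\enc(V')\iff V\subseteq V'.
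\end{equation}

\begin{theorem}\label{thm:lowerfour}
For every $u\ge3$, there is a reduction from Set Disjointness on $\Omega(u^4)$ elements to strings of length $\Oh(u^4)$ over four symbols, with threshold $\Oh(u^3)$.
\end{theorem}

\begin{proof}
Let $A=\{0,1\}$ and $B=\{\bar0,\bar1\}$. A bar over a string exchanges $0$ with $\bar0$ and $1$ with $\bar1$. Put $M=u^2$ and $H=\lfloor M/2\rfloor$. Identify the numbers $i\in[M]$ with the pairs $(\gamma_i,\mu_i)\in[u]\times\{u+1,\dots,2u\}$. Using $\enc$ on subsets of $[2u]$, define for $i\in[M]$, $\gamma\in[u]$ and $Z\subseteq[M]$ the strings
\[
W_i=\enc(\{\gamma_i,\mu_i\}),\qquad
G_\gamma(Z)=\enc\big(\{\gamma\}\cup\{\mu_i: i\in Z,\ \gamma_i=\gamma\}\big).
\]
We call $W_i$ a \emph{wall}. By \eqref{eq:enc}, $W_i\preceq G_\gamma(Z)$ if and only if $i\in Z$ and $\gamma=\gamma_i$. Let $J=1^{3(u+1)}$, and define the \emph{junction}
\[
Q(Z)=J\,\big(\bar1\,G_1(Z)\ \bar1\,G_2(Z)\cdots\bar1\,G_u(Z)\ \bar1\,J\big)^3 .
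\]
It has $3(u+1)$ \emph{separators} $\bar1$. No wall is a subsequence of $J$, since walls contain zeros.

\medskip\noindent\emph{From grids to strings.}
Consider a directed graph on $\{0,\dots,M\}\times\{0,\dots,H\}$ whose edges are horizontal, $(i-1,j)\to(i,j)$, or vertical, $(i,j-1)\to(i,j)$. Assume that rows $0$ and $H$ have all their horizontal edges. Let $Z_j$ be the set of $i$ such that a horizontal edge enters $(i,j)$. Let $Z'_i$ be the set of $j$ such that a vertical edge enters $(i,j)$. Put
\begin{align*}
x&=\overline{Q(Z'_0)}\ W_1\ \overline{Q(Z'_1)}\ W_2\cdots W_M\ \overline{Q(Z'_M)},\\
y&=\alpha\ \overline{W_1}\ Q(Z_1)\ \overline{W_2}\cdots Q(Z_{H-1})\ \overline{W_H}\ \alpha,
\end{align*}
where $\alpha$ is the skeleton of $x$. The skeletons consist of the walls and the separators. They do not depend on the graph and have length $\Oh(u^3)$. Both strings have length $\Oh(u^4)$. The string $x$ depends only on the vertical edges, and $y$ only on the horizontal edges.

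\begin{claim}\label{cla:grid}
If $\df(x,y)=0$, then the graph has a path from $(0,0)$ to $(M,H)$. Conversely, suppose that it has such a path which, apart from its horizontal edges in rows $0$ and $H$, never takes more than three consecutive edges of the same direction. Then $\df(x,y)=0$.
\end{claim}

\begin{proof}
Suppose that all skeleton symbols are matched. No skeleton symbol of $y$ lies between the partners of two adjacent symbols of a wall of $x$, as it would have no partner itself. So each wall of $x$ is matched into a single gap of $y$, and vice versa. The walls thus appear as disjoint substrings of the common subsequence. Reading them in order, take a horizontal edge for each wall of $x$ and a vertical edge for each wall of $y$. If $W_i$ comes after exactly $j$ walls of $y$, then $j\in\{0,H\}$ or $W_i$ is a subsequence of a gap of $Q(Z_j)$. In both cases the horizontal edge into $(i,j)$ exists. The vertical edges exist for the same reason.

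For the converse, we keep a current gap in each string, starting with the first ones. A \emph{horizontal move} matches one or more of the next skeleton symbols of $x$ into the current gap of $y$, and thereby advances the current gap of $x$. A \emph{vertical move} is symmetric. If the two kinds alternate, no gap is used twice, so the moves describe a common subsequence.

We follow the path and match one wall per edge. Outside rows $0$ and $H$, the $\ell$-th of a sequence of consecutive edges of one direction uses the $\ell$-th of the three repetitions in its junction. Suppose that we have just entered $(i,j)$ horizontally, where $0<j<H$. The current gap of $x$ is then the first $\bar J$ of its junction, and the current gap of $y$ is some $G_\gamma$ in repetition $\ell$.
\begin{itemize}
\item If the next edge is horizontal, then $\ell\le2$. Move vertically to the next $J$, horizontally to the last $\bar J$ of the junction, and vertically to $G_{\gamma_{i+1}}$ in repetition $\ell+1$. Then match $W_{i+1}$.
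\item If the next edge is vertical, move vertically to the last $J$ of the junction, and horizontally to $\overline{G_{\gamma_{j+1}}}$ in the first repetition. Then match $\overline{W_{j+1}}$.
\end{itemize}
Each intermediate move matches at most $3(u+1)$ separators into $J$ or $\bar J$, which is possible. After a vertical edge we proceed symmetrically. In row $0$, one horizontal move into the first $\alpha$ reaches the gap needed for $\overline{W_1}$. In row $H$, one move into the last $\alpha$ matches the rest of the skeleton of $x$.
\end{proof}

\noindent\emph{From sets to grids.}
The \emph{class} of a vertex $(i,j)$ is $(i-j)\bmod 6$. A horizontal edge raises the class by one and a vertical edge lowers it by one. Let $\U$ be the set of vertices $(i,j)$ of class $3$ with $j$ even, $2\le j\le H-2$, and $3\le i-j\le M/2-1$. Then $|\U|=\Omega(u^4)$. Besides the horizontal edges of rows $0$ and $H$, the graph has exactly the following edges:
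\begin{itemize}
\item from row $0$ to row $1$, the edges from class $1$ to class $0$;
\item from row $H-1$ to row $H$, the edges from class $5$ to class $4$;
\item within rows $1,\dots,H-1$, all edges between classes $0$ and $1$, all edges between classes $4$ and $5$, all edges from class $2$ to class $3$, and in even rows the edges from class $1$ to class $2$;
\item for $(i,j)\in S_A$, the vertical edge $(i,j)\to(i,j+1)$;
\item for $(i,j)\in S_B$, the horizontal edge $(i+1,j+1)\to(i+2,j+1)$.
\end{itemize}
Alice knows all vertical edges and Bob knows all horizontal edges.

Let $(i,j)\in S_A\cap S_B$. Follow row $0$ to $(i-j-2,0)$, and then the staircase of classes $0$ and $1$ to $(i-3,j)$. Take three horizontal edges, Alice's edge, and three more horizontal edges, the second of which is Bob's. Then follow the staircase of classes $4$ and $5$ to row $H$. It arrives in column $H+i-j+1\le M$, from where row $H$ leads to $(M,H)$. By Claim~\ref{cla:grid}, $\df(x,y)=0$.

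Conversely, every path from $(0,0)$ to $(M,H)$ leads from class $0$ in row $1$ to class $5$ in row $H-1$. It must therefore use Bob's edge for some $(i,j)\in S_B$. The tail $(i+1,j+1)$ of this edge can only be entered from $(i,j+1)$. That vertex has class $2$ and lies in an odd row, so it can only be entered from $(i,j)$. Hence $(i,j)\in S_A$. The theorem follows with $L_0=\|x\|+\|y\|$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Appending the same string of length $L-L_0$ to $x$ and $y$ raises $\LCS(x,y)$ by exactly $L-L_0$. As $L\le n/2$, we may use any reduction with $L_0\le L$ and strings of length at most $n/2$.

For $\sigma\ge5$, apply Theorem~\ref{thm:lowerodd} with $b=\lfloor(\sigma-1)/2\rfloor$. The threshold is $\Oh(u^b)$, the length is $\Oh(u^{2b-1})$, and the universe has size $\Omega(u^{2b-1})$. For $\sigma=4$, apply Theorem~\ref{thm:lowerfour}. In both cases, the largest admissible $u$ gives a universe of size $\Omega(\min\{n,L^{e(\sigma)}\})$, and Fact~\ref{fact:disj} gives the bound. If no $u$ is admissible, the claimed bound is a constant.

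For $\sigma\in\{2,3\}$, let $\U=[k]$ with $k=\lfloor L/4\rfloor$, and use $\enc$ on subsets of $[2k]$. Take $x=\enc([2k]\setminus S_A)$ and $y=\enc(S_B\cup\{k+i:i\in[k]\setminus S_B\})$. Then $|y|=3k$, and by \eqref{eq:enc} we have $\LCS(x,y)\ge3k$ if and only if the sets are disjoint. This gives $\Omega(L)$.
\end{proof}

\section{Large Alphabets}

In this section and the next, all constants are absolute. We again write $N=\sigma L$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For the upper bound, the players exchange skeletons as in Section~\ref{sec:protocols}, using $\Oh(N\log N)$ bits. Let $F_\ell$ be the list of coordinatewise minimal pairs $(p,q)$ with $P(p,q)\ge\ell$, sorted by increasing $p$ and hence by decreasing $q$. Thus $F_0$ consists of $(0,0)$. Alice keeps the first coordinates of $F_\ell$ and Bob keeps the second ones.

Every pair $(p',q')\in F_{\ell+1}$ satisfies $x[p']=y[q']$. If this symbol is in $A$, then $q'$ is its next occurrence in $y$ after $q$, where $(p,q)$ is the last pair of $F_\ell$ with $p<p'$. So each skeleton symbol of $x$ yields at most one candidate for $F_{\ell+1}$. Alice sends the rank of $(p,q)$ in $F_\ell$, and Bob computes $q'$. The skeleton symbols of $y$ are treated symmetrically. There are at most $N$ candidates. Each player sends the order, with ties, of their coordinates of the candidates, and both discard the non-minimal ones. This yields $F_{\ell+1}$ with $\Oh(N\log N)$ bits. After $L$ iterations, the players know whether $F_L$ is empty.

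For the lower bound, apply Theorem~\ref{thm:lowerodd} with $u=2$. Its threshold is $\Oh(b2^b)$, so we can choose $b\le\log_2L$ with $L_0\le L$ and $K=2^{b-1}=\Omega(L/\log L)$. Take $m=\lfloor\sigma/(2b+1)\rfloor=\Omega(\sigma/\log L)$ instances $(x_i,y_i)$ over disjoint alphabets and disjoint universes. Put $x=x_1\cdots x_m$ and $y=y_m\cdots y_1$. A common subsequence can use only one of the alphabets, so $\LCS(x,y)=\max_i\LCS(x_i,y_i)$. After padding, this is a reduction with threshold $L$ from Set Disjointness on $\Omega(mK^2)=\Omega(\sigma L^2/\log^3L)$ elements.
\end{proof}

\section{Multi-Pass Streaming LCS}

A sketch of a gap must be prepared for every short string that could be matched into it. Once the other skeleton is known, it suffices to compare the gap with the substrings of that skeleton. These comparisons have a compact representation.

\begin{fact}[\cite{ACS08,Tis07}]\label{fact:semilocal}
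Let $\alpha$ be a string of length at most $N$. For every string $G$, the values $\LCS(\alpha(i,i'],G)$ for all $0\le i\le i'\le|\alpha|$ are encoded by $|\alpha|$ integers from $\{0,\dots,N\}$. With $\Oh(N)$ time and $\Oh(N\log N)$ bits of memory, one can read off any of the values, or update the encoding when a symbol is appended to $G$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
A $t$-pass algorithm with $S$ bits of memory yields a protocol with $\Oh(tS)$ bits. So the lower bound follows from Theorem~\ref{thm:main}.

For the algorithm, in the first scan of $x$ we store the first $L$ occurrences of each symbol, in order. This gives the partition $A\sqcup B$ of Section~\ref{sec:protocols} and the skeleton $\alpha$ of $x$. In the first scan of $y$ we count the symbols of $B$, and accept if one of them occurs $L$ times. Otherwise $\|y\|<N$. Cutting $y$ after every $h$-th skeleton symbol, where $h=\lceil N/(t-1)\rceil$, then gives at most $t-1$ blocks.

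During the $j$-th scan of $y$, starting with $j=1$, we store a summary of the $j$-th block. It consists of the skeleton of the block and, for each of its gaps, the encoding of Fact~\ref{fact:semilocal}. This takes $\Oh(hN\log N)$ bits.

During the following scan of $x$, we compute the row of $P$ at the end of the block from the row at its start. We accept as soon as a value reaches $L$. A row is therefore described by the fewer than $L$ positions at which it increases, which takes $\Oh(L\log n)$ bits.

After reading $x[p]$, we update $P(p,q)$ for all starts and ends $q$ of gaps of the block, in increasing order of $q$. Across a skeleton symbol of $y$ we use the usual recurrence for LCS. For a gap $G=y(q,q']$, let $i'=\|x(0,p]\|$. For $0\le i\le i'$, let $p_i$ be the last position up to $p$ with $\|x(0,p_i]\|=i$. Only skeleton symbols of $x$ can be matched into $G$, and $P(\cdot,q)$ is nondecreasing, so
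\[
P(p,q')=\max_{0\le i\le i'}\ \big(P(p_i,q)+\LCS(\alpha(i,i'],G)\big).
\]
We evaluate this by keeping the at most $N+1$ values $P(p_i,q)$ for each gap, which again takes $\Oh(hN\log N)$ bits in total.

After the $t$-th scan of $x$, the last row is complete, and we reject if we have not accepted. Since $h=\Oh(N/t)$, the memory is $\Oh(N^2\log N/t+L\log n)$ bits.
\end{proof}

\end{document}
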